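\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{question}[proposition]{Question}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
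\newcommand{\ord}{\mathrm{ord}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{Effective reduction of log Calabi-Yau pairs via log canonical places}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Mathematics Subject Classification}: 14E30, 14D06, 14J32.
\emph{Keywords}: log Calabi-Yau pair, log canonical place, semi-log canonical reduction.}

\begin{document}

\begin{abstract}
Consider a family of polarized log canonical Calabi-Yau pairs $(X,\Delta;L)$ of dimension $n$ over a punctured curve. We prove that it acquires an irreducible semi-log canonical limit after a base change of degree at most $c\cdot L^n$, where $c$ is an explicit constant depending only on $n$ and the index. Linear growth in $L^n$ is optimal. The bound comes from a Dirichlet approximation theorem for log canonical places.
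\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\bC$.

Degenerations of a Calabi-Yau pair are governed by its lc places. Chen and Zhou \cite{CZ22} showed this for isotrivial degenerations, with a view to moduli theory. For a general family, the relevant lc places are the divisorial points of the essential skeleton \cite{KS06,MN15,NX16}, and each of them is the support of the central fiber of some model (see \cite{BL26}). Such a fiber is a point of the moduli stack only when it is reduced. It is known that a semi-log canonical (slc) limit exists after a finite base change \cite{Kul77,PP81,Fuj11,KX20,ABB+23}. These proofs use semistable reduction, which gives no control on the degree of the base change. The purpose of this paper is to bound this degree explicitly.

Let $0\in C$ be a smooth pointed curve, $K$ its function field and $t\in K$ a local parameter at $0$. By an \textit{lc CY pair of index $r$} we mean a projective log canonical pair $(X,\Delta)$ with $r(K_X+\Delta)\sim 0$. Let $L$ be an ample $\bQ$-Cartier Weil divisor on such a pair over $K$. A \textit{weakly special model} of $(X,\Delta;L)$ is a normal variety $\mX$, projective over a neighbourhood of $0$ and with generic fiber $X$, such that $(\mX,\Delta_\mX+\mX_0)$ is log canonical, $K_\mX+\Delta_\mX\sim_\bQ0$, and $\mL$ is $\bQ$-Cartier and relatively ample. Here $\Delta_\mX$ and $\mL$ are the closures of $\Delta$ and $L$. By adjunction, the central fiber is an slc Calabi-Yau pair. Put
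$$\rho:=2r(n+1)\quad\text{and}\quad c(n,r):=(64n)^n\rho^{\,n(n+1)}.$$
Our main result is as follows.

\begin{theorem}\label{thm: main}
Let $(X,\Delta)$ be an lc CY pair of dimension $n\geq1$ and index $r$ over $K$, and $L$ an ample $\bQ$-Cartier Weil divisor. Suppose that $|\ell L|$ defines a generically finite map. (If $L$ is Cartier, $\ell=rn(n+2)$ always has this property.) Then there is a positive integer
$$m\leq c(n,r)\cdot\ell^n\cdot L^n$$
such that:
\begin{enumerate}
\item the degeneration has an lc place of multiplicity $m$ (see Definition \ref{def: lc place});
\item after the base change $t=s^m$, the triple $(X,\Delta;L)$ has a weakly special model with integral central fiber.
\end{enumerate}
\end{theorem}

For instance, every one-parameter family of smooth Calabi-Yau hypersurfaces in $\bP^{n+1}$ has an irreducible slc limit after a base change of degree $n^{O(n^2)}$. Some of these families need degree about $n^{n}$. In every dimension, the factor $L^n$ cannot be replaced by anything that grows more slowly (see Section \ref{sec: remark}).

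We deduce Theorem \ref{thm: main} from a stronger statement: \emph{every} lc place is very close to one of small multiplicity. For a torus, this is Dirichlet's theorem on simultaneous approximation. The statement holds for the skeleton of any pluricanonical form with log poles, without a Calabi-Yau assumption. We write $m(E):=\ord_E(t)$ and $v_E:=\ord_E/m(E)$.

\begin{theorem}{\rm{(see Theorem \ref{thm: approx})}}\label{thm: main2}
Let $X$ be a normal projective variety of dimension $n$ over $K$, and $G$ an effective Weil divisor such that $|G|$ defines a generically finite map. Let $\omega$ be an $r$-canonical form with log poles and $\dv(\omega)\leq rG$. Given an lc place $E$ and a real number $0<\epsilon\leq 1/(32\rho^{n+1})$, there are a positive integer $k\leq(2n/\epsilon)^n\vol(G)$ and an lc place $E'$ such that $m(E')$ divides $k$ and
$$|v_E(f)-v_{E'}(f)|\leq\frac{2\epsilon j}{k}\quad\text{for all $j\geq0$ and all }0\neq f\in H^0(X,jG).$$
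\end{theorem}

The key input is that every lc place has a system of coordinates whose degree depends only on $n$ and $r$.

\begin{theorem}{\rm{(= Theorem \ref{thm: coordinates})}}\label{thm: main3}
For $X,G,\omega$ as above and every lc place $E$, there are $x_1,...,x_n\in H^0(X,\rho^nG)$ such that the initial forms of $t,x_1,...,x_n$ along $E$ are algebraically independent.
\end{theorem}

In particular, $|\rho^n\ell\mL|$ is generically finite on every integral central fiber of a weakly special model, although these fibers need not form a bounded family (see \cite{ABB+23}).

\begin{remark}\label{rem: credit}
The closest earlier work is due to Birkar. His theorem on polarized log canonical Calabi-Yau pairs \cite{Bir23} bounds from below the volumes of the components of the limit constructed in \cite{KX20}. Since $\sum_E m(E)\cdot(\mL|_E)^n=L^n$, this already leads to linear growth in Theorem \ref{thm: main}, with a constant that is not explicit, and we claim no credit for the order of growth alone. That route says nothing about the other lc places. What is new here is the explicit constant, together with Theorems \ref{thm: main2} and \ref{thm: main3}. Our proofs use no boundedness theorem, and the minimal model program enters only when we turn an lc place into a model.

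Diophantine approximation of toroidal valuations on a bounded model is a technique from \cite{Bir21,BC21}. Our lattice count comes from the theory of Newton-Okounkov bodies \cite{LM09,KK12}. Jacobians were used to control relations among initial forms in \cite{SU04}. Proposition \ref{prop: model} is a variant of constructions in \cite{CZ22,BL26}. We do not obtain a bound independent of the polarization for simply connected Calabi-Yau manifolds (see Question \ref{question}).
\end{remark}

\medskip

\textit{Notation.} Varieties over $K$ are geometrically integral. We put $F:=K(X)$, a field of transcendence degree $n+1$ over $\bC$. A \emph{vertical divisor} is a prime divisor lying over $0\in C$ on a normal model of $F$ over $C$, and $m(E)$ is its \emph{multiplicity}. For an effective Weil divisor $G$ on $X$, we write
$$W_j:=H^0(X,jG)\subset F,\qquad W:=\bigcup_{j\geq 0}W_j,\qquad \vol(G):=\limsup_{j\to\infty}\frac{n!\dim_KW_j}{j^n}.$$
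Thus $W_0=K$, $W_j\subset W_{j+1}$ and $W_iW_j\subset W_{i+j}$. Differentials of elements of $F$ are taken over $\bC$. Our terminology for singularities of pairs follows \cite{KM98}.

\section{Coordinates at a log canonical place}\label{sec: coordinates}

This section is devoted to Theorem \ref{thm: main3}. We begin with the definitions.

\begin{definition}\label{def: lc place}
Let $X$ be a normal projective variety over $K$ and $\omega\neq0$ a rational $r$-canonical form on $X$. Then $\Omega:=(dt/t)^r\wedge\omega$ is an $r$-canonical form of $F$ over $\bC$. For a divisorial valuation $v=c\cdot\ord_E$ of $F$, put
$$A(v):=c\cdot\big(1+\tfrac1r\ord_E(\Omega)\big).$$
We say that $\omega$ \emph{has log poles} if $A(\ord_E)\geq0$ for every prime divisor $E$ over $X$. In this case, a model on which $\Supp\,\dv(\Omega)$ and the central fiber have simple normal crossings shows that
$$w:=\min\{A(v_E)\mid E\text{ is a vertical divisor}\}$$
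exists. An \emph{lc place} is a vertical divisor attaining this minimum.
\end{definition}

For an lc CY pair $(X,\Delta)$ of index $r$, we take $\omega$ with $\dv(\omega)=-r\Delta$. Suppose that $(\mX,\mB)\to C$ is a projective model of $(X,\Delta)$ with $K_\mX+\mB\sim_{\bQ,C}0$. On vertical divisors, $A_{\mX,\mB}(v)-A(v)$ is then a constant multiple of $v(t)$. Hence our lc places are exactly the vertical divisors computing the lc threshold of $\mX_0$.

For this section and the next, we fix $X,G,\omega$ as in Theorem \ref{thm: main2}. The ring $W$ consists of the regular functions on $X\setminus\Supp\,G$. It is integrally closed in $F$, and $W_1$ contains a transcendence basis of $F/K$. So the fraction field of $W$ is $F$.

Elements of $F^*$ are called \emph{$v$-independent} if their initial forms in the graded ring of the valuation $v$ are algebraically independent over $\bC$.

\begin{lemma}\label{lem: homogeneous}
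Let $v=c\cdot\ord_E$ be a divisorial valuation of $F$ with residue field $\kappa$, and let $y_0,...,y_s$ be $v$-independent.
\begin{enumerate}
\item The completion $\hat F$ can be written as $\kappa((e))$ in such a way that each $y_i$ lies in $\kappa\cdot e^{\ord_E(y_i)}$.
\item If $s=n$, then $rA(v)=v\big(\Omega/(d\log y_0\wedge\dots\wedge d\log y_n)^r\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graded ring has transcendence degree $n+1$, so we may add elements and assume $s=n$. Then $v$ is monomial on $\bC(y_0,...,y_n)=k_0(\pi)$. Here $k_0$ is the field generated by the Laurent monomials of value zero, and $\pi$ is a Laurent monomial of least positive value. The field $\hat F$ is finite over $k_0((\pi))$. By Hensel's lemma, the algebraic closure of $k_0$ in $\hat F$ is a coefficient field, which we identify with $\kappa$. Units congruent to $1$ have roots of every order, so there is a uniformizer $e$ with $\pi\in\kappa\cdot e^{\ord_E(\pi)}$. This proves (1).

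It follows that $d\log y_0\wedge\dots\wedge d\log y_n$ is the product of $de/e$ and a nonzero $n$-form of $\kappa$. So it has exactly a simple pole along $E$, which gives (2).
\end{proof}

The next lemma says that taking a Jacobian or a derivative raises the degree by a controlled amount.

\begin{lemma}\label{lem: degree}
Let $y_0=t$, and let $y_1,...,y_n\in W_j$ be a transcendence basis of $F/K$, where $j\geq1$. Put
$$\theta:=dy_0\wedge\dots\wedge dy_n\quad\text{and}\quad h:=\theta^r/\Omega.$$
\begin{enumerate}
\item We have $h\in W_{\rho j}$.
\item Let $\xi=\sum_{i=0}^n a_iy_i\,\partial/\partial y_i$ with $a_i\in\bC$. If $f\in W_l$ and $P\in\bC[T]$ has degree at most $q$, then $h^{2q}P(\xi)f\in W_{l+2q\rho j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We estimate poles along the prime divisors of $X$. If $f\in W_l$, the poles of $df$ are bounded by $(l+1)G$, while $dt$ has none. So the poles of $\theta$, and those of its contraction $\iota_\xi\theta$, are bounded by $n(j+1)G$. The zeros of $\Omega$ are bounded by $rG$. Since $rn(j+1)+r+1\leq\rho j$, we obtain (1), and also
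$$h\cdot\xi f=\theta^{r-1}\cdot(df\wedge\iota_\xi\theta)/\Omega\ \in\ W_{l+\rho j}.$$
The functions $f_q:=h^{2q}\xi^qf$ satisfy
$$f_{q+1}=h\cdot(h\,\xi f_q)-2q\,(h\,\xi h)\,f_q.$$
By induction $f_q\in W_{l+2q\rho j}$. Multiplying the $f_i$ with $i<q$ by powers of $h$ gives (2).
\end{proof}

The following proposition is the point where it matters that $E$ is an lc place.

\begin{proposition}\label{prop: jacobian}
Let $E$ be an lc place, and $y_0=t,y_1,...,y_n$ a transcendence basis of $F/\bC$. Put $h:=(dy_0\wedge\dots\wedge dy_n)^r/\Omega$. If $y_0,...,y_s$ are $v_E$-independent and $s<n$, then $y_0,...,y_s,h$ are $v_E$-independent.
\end{proposition}

\begin{proof}
Write $\hat F=\kappa((e))$ as in Lemma \ref{lem: homogeneous}, so that $y_0,...,y_s$ are homogeneous. Every differential form of $F$ expands as a series of homogeneous forms $e^i(\alpha+\frac{de}{e}\wedge\alpha')$, where $\alpha,\alpha'$ are forms of $\kappa$. The operator $d$ acts term by term and preserves the degree $i$. We write $\ini(\cdot)$ for the lowest nonzero term, which is a form of the field $\kappa(e)$.

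We first study $\ini(\Omega)$. Put $m:=m(E)$ and $b:=rA(\ord_E)=rmw\in\bZ$. The $rm$-canonical form $\Omega':=\Omega^m/t^{b}$ has log discrepancy function $A(v)-w\,v(t)$. This function is nonnegative on all vertical and horizontal divisors, and it vanishes at $E$. Thus, on a smooth projective model containing $E$ and over a neighbourhood of $0$, the form $\Omega'$ is log pluricanonical with respect to an snc divisor. Its Poincar\'e residue $\sigma$ along $E$ is a nonzero log pluricanonical form on $E$. Therefore
$$\ini(\Omega')=(de/e)^{rm}\wedge\sigma$$
is a log pluricanonical form on $E\times\bP^1$. It has a pole of order at most $rm$ along every prime divisor of $\kappa(e)$.

Next we study the numerator of $h$. Put
$$\vartheta:=dy_0\wedge\dots\wedge dy_s\quad\text{and}\quad\beta:=y_{s+1}\,dy_{s+2}\wedge\dots\wedge dy_n.$$
Since $\vartheta$ is homogeneous, $\ini(\vartheta\wedge d\beta)=\vartheta\wedge d\beta_i$ for some homogeneous term $\beta_i$ of $\beta$. Hence
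\begin{equation}\label{eq: initial}
(\vartheta\wedge d\beta_i)^{rm}=\ini(h)^m\cdot t^{b}\cdot\ini(\Omega')\neq0.
\end{equation}

Let $F_1$ be the algebraic closure of $\bC(y_0,...,y_s)$ in $\kappa(e)$, and suppose for a contradiction that $\ini(h)\in F_1$. Choose a smooth projective variety $Z$ over $F_1$ with function field $\kappa(e)$, and a reduced snc divisor $S\subset Z$ outside which $\beta_i$ is regular. We have $\dim Z=n-s\geq1$. Multiplication by $\vartheta$ identifies $\Omega^{n-s}_{Z/F_1}$ with $\Omega^{n+1}_{Z/\bC}$. Let $\eta$ be the image of $d\beta_i$ as a form relative to $F_1$. Both $t$ and $\ini(h)$ are constants on $Z$, so \eqref{eq: initial} shows that $\eta$ is nonzero and has at most simple poles. Thus
$$0\neq\eta\in H^0\big(Z,\Omega^{n-s}_{Z/F_1}(\log S)\big),$$
and $\eta$ is exact on $Z\setminus S$. By Deligne's theorem \cite[3.2.13--3.2.14]{Del71}, global logarithmic forms on a projective snc pair in characteristic zero inject into the de Rham cohomology of the complement. This contradiction proves the proposition.
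\end{proof}

\begin{theorem}\label{thm: coordinates}
For every lc place $E$, there are $x_1,...,x_n\in W_{\rho^n}$ such that $t,x_1,...,x_n$ are $v_E$-independent.
\end{theorem}

\begin{proof}
The element $t$ is $v_E$-independent because $v_E(t)\neq0$. Suppose that $s<n$ and that $x_1,...,x_s\in W_{\rho^s}$ have been chosen with $t,x_1,...,x_s$ being $v_E$-independent. Complete them by elements of $W_1$ to a transcendence basis of $F/\bC$, and let $x_{s+1}$ be the corresponding function $h$. Then $x_{s+1}\in W_{\rho^{s+1}}$ by Lemma \ref{lem: degree}, and $t,x_1,...,x_{s+1}$ are $v_E$-independent by Proposition \ref{prop: jacobian}.
\end{proof}

\section{Approximation of log canonical places}\label{sec: approximation}

We now turn to Theorem \ref{thm: main2}. The plan is to expand functions in the coordinates of Theorem \ref{thm: coordinates}, and then to change the weights of the monomials. The difficulty is to show that the new weights are still bounded below on each expansion.

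Fix an lc place $E$. Put $x_0:=t$, take $x_1,...,x_n$ from Theorem \ref{thm: coordinates}, and set
$$D:=\rho^{n+1},\qquad h:=(dx_0\wedge\dots\wedge dx_n)^r/\Omega\in W_D.$$
We also fix $0<\epsilon\leq1/(32D)$. For an ordered abelian group $\Gamma$, let $\bC((\Gamma))$ be the field of series $\sum c_\alpha z^\alpha$ with well-ordered support. It is henselian for the valuation given by the least exponent.

\begin{lemma}\label{lem: expansion}
There are an ordered group $\Gamma\cong\bZ^{n+1}$ and an embedding $F\subset\bC((\Gamma))$ with the following properties, where $\nu(f)$ is the least exponent of $f$.
\begin{enumerate}
\item $\nu(F^*)=\Gamma$, and $x_i=z^{\gamma_i}$ for linearly independent $\gamma_0,...,\gamma_n\in\Gamma$.
\item $v_E=\mu\circ\nu$ for an order-preserving homomorphism $\mu:\Gamma\to\bQ$.
\item $\nu(K^*)=\bZ\gamma_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The residue field of $v_E$ is finite over the purely transcendental field generated by the monomials in the $x_i$ of value zero. Take a lexicographic monomial valuation on this subfield, extend it to the residue field, and compose with $v_E$. We get a valuation $\nu$ of $F$ with residue field $\bC$. The values $\gamma_i:=\nu(x_i)$ are linearly independent and generate a subgroup $\Gamma_0$ of finite index in $\Gamma:=\nu(F^*)$. Properties (2) and (3) hold by construction.

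Choose a basis $\alpha_0,...,\alpha_n$ of $\Gamma$ such that suitable multiples $q_i\alpha_i$ form a basis of $\Gamma_0$. The monomial in the $x$'s of value $q_i\alpha_i$ is a unit times a $q_i$-th power in $F$. So it has a $q_i$-th root $z_i$ in the henselization $F^h$. Then $F^h$ is an immediate algebraic extension of $\bC(z_0,...,z_n)$. A henselian field of residue characteristic zero has no proper immediate algebraic extension (see \cite{EP05}). Hence $F^h$ is the henselization of $\bC(z_0,...,z_n)$, and $z_i\mapsto z^{\alpha_i}$ extends to an embedding of valued fields $F^h\subset\bC((\Gamma))$.
\end{proof}

We first approximate $\mu$ on the least exponents.

\begin{lemma}\label{lem: dirichlet}
There are an integer $1\leq k\leq(2n/\epsilon)^n\vol(G)$ and a homomorphism $\tau:\Gamma\to\bZ$ such that $\phi:=k\mu-\tau$ satisfies
\begin{equation}\label{eq: leading}
|\phi(\nu(f))|\leq\epsilon j\quad\text{for all $j\geq0$ and all }0\neq f\in W_j.
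\end{equation}
\end{lemma}

\begin{proof}
Consider $l\geq1$ and $f_1,...,f_n\in W_l$ such that $\gamma_0,\nu(f_1),...,\nu(f_n)$ generate a subgroup $\Gamma'\subset\Gamma$ of finite index. The $x_i$ are an example. Choose elements $g_a\in F^*$ whose values represent the cosets of $\Gamma'$. After multiplying by a common denominator, we may assume that they all lie in some $W_{l_0}$. The products $g_af_1^{b_1}\cdots f_n^{b_n}$ with $b_i\geq0$ and $\sum b_i\leq q$ have distinct values modulo $\nu(K^*)$. So they are linearly independent over $K$ in $W_{l_0+ql}$. Letting $q\to\infty$, we get
\begin{equation}\label{eq: bezout}
[\Gamma:\Gamma']/l^n\leq\vol(G).
\end{equation}

Choose $l,f_1,...,f_n$ so that the left side of \eqref{eq: bezout} is at least half of its supremum. Let $0\neq f\in W_j$ with $j\geq1$, and write $\nu(f)\equiv\sum c_i\nu(f_i)$ modulo $\bQ\gamma_0$. If $c_i\neq0$, replace $f_i$ by $f^l$ and each other $f_{i'}$ by $f_{i'}^j$. These functions lie in $W_{jl}$, and the left side of \eqref{eq: bezout} is multiplied by $|c_i|\,l/j$. Hence $|c_i|\leq2j/l$.

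Define the box
$$B:=\Big\{\phi\in\Hom(\Gamma,\bR)\ \Big|\ \phi(\gamma_0)=0,\ |\phi(\nu(f_i))|\leq\frac{\epsilon l}{4n}\text{ for all }i\Big\}.$$
By the previous paragraph, every $\phi\in B-B$ satisfies \eqref{eq: leading}. Now consider the compact group $\bT:=\Hom(\Gamma/\bZ\gamma_0,\bR/\bZ)$. Evaluation on the $\nu(f_i)$ makes it a covering of $(\bR/\bZ)^n$ of degree $[\Gamma:\Gamma']$.

The natural map $B\to\bT$ is injective. Indeed, if $\phi\in B-B$ takes integer values, then $|\phi(\gamma_i)|\leq\epsilon\rho^n<1$ forces $\phi=0$. So the image $\bar B$ has normalized Haar measure
$$\frac{(\epsilon l/2n)^n}{[\Gamma:\Gamma']}\geq\frac1N,\quad\text{where }N:=(2n/\epsilon)^n\vol(G).$$
Since $\mu(\gamma_0)=1$, the homomorphism $\mu$ defines an element of $\bT$. Two of the translates $i\mu+\bar B$ with $0\leq i\leq\lfloor N\rfloor$ must meet. Thus there are $1\leq k\leq N$ and $\phi\in B-B$ such that $\tau:=k\mu-\phi$ takes integer values.
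\end{proof}

Fix $k,\tau,\phi$ as in the lemma, and write $u:=k\mu$. The next proposition passes from the least exponent to all exponents. Because $\tau$ takes integer values, the terms preceding a bad exponent can be removed by a differential operator of small order.

\begin{proposition}\label{prop: support}
Let $0\neq f\in W_j$. Put $a:=u(\nu(f))$ and $c:=2\epsilon j+\frac14$. Then every $\beta\in\Supp\,f$ satisfies
\begin{equation}\label{eq: support}
\tau(\beta)\geq a-c\quad\text{and}\quad(2u-\tau)(\beta)\geq a-c.
\end{equation}
\end{proposition}

\begin{proof}
The rule $z^\alpha\mapsto\tau(\alpha)z^\alpha$ defines a derivation $\xi$ of $\bC((\Gamma))$. It agrees with $\sum\tau(\gamma_i)x_i\,\partial/\partial x_i$ on $\bC(x_0,...,x_n)$, hence also on the algebraic extension $F$.

Suppose that \eqref{eq: support} fails, and let $\beta$ be the least exponent for which it fails. Put $b:=u(\beta)-a\geq0$ and
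$$I:=[\,a-c,\ a+2b+c\,].$$
Then $\tau(\beta)\notin I$, which means $|\phi(\beta)|>b+c$. Every smaller exponent $\alpha\in\Supp\,f$ satisfies \eqref{eq: support} and $u(\alpha)\leq a+b$, so $\tau(\alpha)\in I$. Let
$$P(T):=\prod_{i\in I\cap\bZ}(T-i),\qquad q:=\deg P\leq2b+2c+1.$$
The operator $P(\xi)$ kills all terms of $f$ before $z^\beta$, and does not kill $z^\beta$. Hence $\nu(P(\xi)f)=\beta$.

By Lemma \ref{lem: degree}, $h^{2q}P(\xi)f\in W_{j+2qD}$. We apply \eqref{eq: leading} to this function and to $h$. Using $4D\epsilon\leq\frac18$, we obtain
$$|\phi(\beta)|\leq\epsilon(j+4qD)\leq\epsilon j+\frac{2b+2c+1}{8}=\frac b4+\frac{3c}4.$$
This contradicts $|\phi(\beta)|>b+c$.
\end{proof}

\begin{theorem}\label{thm: approx}
There is an lc place $E'$ such that:
\begin{enumerate}
\item $m(E')$ divides $k$, where $1\leq k\leq(2n/\epsilon)^n\vol(G)$;
\item $|v_E(f)-v_{E'}(f)|\leq2\epsilon j/k$ for all $0\neq f\in W_j$;
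\item $E'=E$, if some $f\in W$ satisfies $v_{E''}(f)>v_E(f)$ for every lc place $E''\neq E$.
\end{enumerate}
\end{theorem}

\begin{proof}
For rational $\lambda\in[-1,1]$, put $u_\lambda:=u-\lambda\phi$. This is a convex combination of $u_1=\tau$ and $u_{-1}=2u-\tau$, and it takes values in a discrete subgroup of $\bQ$. By Proposition \ref{prop: support}, we may define
$$v_\lambda(f):=\min\{u_\lambda(\beta)\mid\beta\in\Supp\,f\}\quad\text{for }0\neq f\in W.$$
The parts of lowest $u_\lambda$-weight multiply in the field $\bC((\Gamma))$, so $v_\lambda$ is a valuation. We extend it to $F$. Note that $v_0=k\,v_E$.

For $0\neq f\in W_j$, inequalities \eqref{eq: leading} and \eqref{eq: support} give
$$v_0(f)-2\epsilon j-\tfrac14\leq v_\lambda(f)\leq v_0(f)+\epsilon j.$$
Applying this to high powers of $f$, we get
\begin{equation}\label{eq: close}
|v_\lambda(f)-k\,v_E(f)|\leq2\epsilon j.
\end{equation}
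The valuation $v_\lambda$ is monomial on $\bC[x_0,...,x_n]$, with rational weights and $v_\lambda(t)=k$. So it is divisorial, and $x_0,...,x_n$ are $v_\lambda$-independent. The case $j=0$ of \eqref{eq: close} shows that it lies over $0\in C$. Thus $v_\lambda=k\,v_{E_\lambda}$ for a vertical divisor $E_\lambda$. We set $E':=E_1$. Then (1) holds because $v_1$ takes integer values, and (2) is \eqref{eq: close}.

We next show that $E'$ is an lc place. We claim that
\begin{equation}\label{eq: linear}
v_\lambda(h)=u_\lambda(\nu(h))\quad\text{for $\lambda=1$ and for all $\lambda\leq0$ close to $0$.}
\end{equation}
Apply Proposition \ref{prop: support} to $h\in W_D$, so that $a=u(\nu(h))$ and $c\leq\frac5{16}$. If $\beta\in\Supp\,h$ has $u(\beta)=a$, then $\tau(\beta)\in[a-c,a+c]$. This interval has length less than $1$, so $\tau(\beta)=\tau(\nu(h))$. For an arbitrary $\beta\in\Supp\,h$, we have $\tau(\beta)\geq a-c>\tau(\nu(h))-1$. This proves \eqref{eq: linear} for $\lambda=1$.

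Now let $\lambda<0$. The exponents with $u(\beta)=a$ satisfy $u_\lambda(\beta)=u_\lambda(\nu(h))$. The remaining ones have $u(\beta)\geq a+k/m(E)$, so
$$u_\lambda(\beta)=(1-|\lambda|)u(\beta)+|\lambda|u_{-1}(\beta)\geq a+(1-|\lambda|)\frac{k}{m(E)}-|\lambda|c.$$
For small $|\lambda|$, this exceeds $u_\lambda(\nu(h))$. The claim follows.

Put $\alpha:=\nu\big((x_0\cdots x_n)^r/h\big)$. For the values of $\lambda$ in \eqref{eq: linear}, Lemma \ref{lem: homogeneous}(2) gives
$$rA(v_\lambda)=u_\lambda(\alpha)=rkw-\lambda\phi(\alpha).$$
By the definition of $w$, the left side is at least $rkw$. Both signs of $\lambda$ occur, so $\phi(\alpha)=0$. Hence all these $E_\lambda$ are lc places, and in particular so is $E'$.

Finally, let $f$ be as in (3). We have $v_\lambda(f)\leq k\,v_E(f)-\lambda\phi(\nu(f))$. So $v_{E_\lambda}(f)\leq v_E(f)$ for some nonzero $\lambda$ as in \eqref{eq: linear}, which forces $E_\lambda=E$. Evaluating on the $x_i$ gives $\phi=0$, and therefore $E'=E$.
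\end{proof}

\section{Effective reduction}\label{sec: reduction}

Here we prove Theorem \ref{thm: main} and draw some consequences. We first construct a model from an lc place of multiplicity one.

We use the following theorem of Hacon and Xu \cite[Theorem 1.1]{HX13}. Let $(\mY,\Theta)$ be a dlt pair with rational coefficients, projective over $C$, and suppose that every stratum of $\lfloor\Theta\rfloor$ dominates $C$. If the pair has a good minimal model over a nonempty open subset of $C$, then it has one over $C$.

\begin{proposition}\label{prop: model}
Let $(X,\Delta;L)$ be as in Theorem \ref{thm: main}, and $E$ an lc place with $m(E)=1$. Then there is a weakly special model with $\mX_0=E$.
\end{proposition}

\begin{proof}
Let $g:Y\to X$ be a log resolution of $(X,\Delta)$, and $H$ a general member of a very ample multiple of $L$. Choose a smooth model $\mY\to C$ of $Y$, projective over $C$ and containing $E$. Let $\mB$ and $\mH$ be the closures of $g_*^{-1}\Delta+\mathrm{Exc}(g)$ and $g^*H$. We may assume that $\mB+\mH+\mY_0$ has snc support. After shrinking $C$, we may also assume that $C$ is affine, that $\dv(t)=\mY_0$, and that the family is log smooth with $\dv(\Omega)$ horizontal over $C\setminus0$. Then
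$$K_\mY+\mB+\mY_{0,\red}\sim_\bQ N:=\sum_P\big(A(\ord_P)-w\,\ord_P(t)\big)P,$$
where $P$ runs over the components of $\mY_0$ and the closures of the $g$-exceptional divisors. The divisor $N$ is effective and does not contain $E$.

There is a constant $M$ such that, for every component $P$ of $\mY_0$ and every nonzero $f\in H^0(X,jH)\subset F$,
\begin{equation}\label{eq: zariski}
|\ord_P(f)-m(P)\,\ord_E(f)|\leq Mj.
\end{equation}
To see this, let $Z_f$ be the part of $\dv(f)$ supported on $\mY_0$, and let $\mA$ be ample on $\mY$. The horizontal part of $\dv(f)+j\mH$ is effective, so $Z_f\cdot P\cdot\mA^{n-1}\leq j\,\mH\cdot P\cdot\mA^{n-1}$. The numbers on the left, weighted by $m(P)$, add up to zero. Hence they are all $O(j)$. By Zariski's lemma, this intersection form is negative definite modulo $\mY_0$, and \eqref{eq: zariski} follows.

Take rational numbers $0<\eta\ll\delta\ll1$, and set
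$$\Theta:=\mB+\mY_{0,\red}-\delta E-\delta\mY_0+\eta\mH.$$
The pair $(\mY,\Theta)$ is dlt, and all strata of $\lfloor\Theta\rfloor$ dominate $C$. A dlt modification of $(X,\Delta+\eta H)$ is a good minimal model of the generic fiber. So $(\mY,\Theta)$ has a good minimal model over $C$. Let $\mX$ be its ample model. The generic fiber of $\mX$ is $X$, and $\mY\dashrightarrow\mX$ is a birational contraction.

Since $\mY_0\sim0$, we have
$$K_\mY+\Theta\sim_\bQ N+\delta(\mY_0-E)+\eta\mH.$$
The coefficient of $E$ on the right is zero. A section of the $q$-th multiple of this divisor is therefore a function $f\in H^0(X,q\eta H)$ with $\ord_E(f)\geq0$. By \eqref{eq: zariski}, the section vanishes to order at least $q(\delta-M\eta)>0$ along every other component of $\mY_0$. These components lie in the stable base locus, so they are contracted.

Thus $\mX_0$ has $E$ as its only component. It is a generically reduced Cartier divisor on a normal variety, hence integral. The push-forward of $N$ is zero, so $K_\mX+\Delta_\mX+\mX_0\sim_\bQ0$. The log discrepancy function of this pair is $A(v)-w\,v(t)\geq0$, so the pair is log canonical. Finally, the push-forward of $K_\mY+\Theta$ is ample and $\bQ$-linearly equivalent to a positive multiple of $\mL$ near $0$.
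\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Choose $\omega$ with $\dv(\omega)=-r\Delta$ and choose $G\in|\ell L|$. Apply Theorem \ref{thm: approx} to any lc place, with $\epsilon=1/(32D)$. We obtain an lc place $E$ of multiplicity
$$m\leq(64nD)^n\,G^n=c(n,r)\cdot\ell^n\cdot L^n.$$
This proves (1).

Put $s:=t^{1/m}$. Since $\ord_E(t)=m$, the extension $F(s)/F$ is unramified over $E$. So a divisor $\tilde E$ lying over $E$ satisfies $\ord_{\tilde E}(s)=1$. By Lemma \ref{lem: homogeneous}(2), $A$ is unchanged when a valuation is extended to a finite extension. Hence $\tilde E$ is an lc place of the new family, and Proposition \ref{prop: model} gives (2).

It remains to treat the case where $L$ is Cartier. Let $g:Y\to X$ be a resolution. By \cite{EKL95}, a nef and big line bundle has Seshadri constant at least $1/n$ at a very general point. Therefore $|K_Y+n(n+2)g^*L|$ separates $1$-jets at a general point. If $\sigma$ is a section of this system, then $\sigma^r/\omega$ is a section of $rn(n+2)L$, because $\omega$ has no zeros on $X$. These sections define a generically finite map.
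\end{proof}

The same bound holds for all components of a limit of the kind considered in \cite{KX20}. It also controls lc thresholds of fibers.

\begin{corollary}\label{cor: fibers}
In the setting of Theorem \ref{thm: main}, let $G\in|\ell L|$ and put $V:=c(n,r)\cdot G^n$. Let $(\mX,\mB)\to C$ be a projective model of $(X,\Delta)$ with $\mB\geq0$ and $K_\mX+\mB\sim_{\bQ,C}0$.
\begin{enumerate}
\item Suppose that $(\mX,\mB)$ is lc and $\mB\geq\mX_{0,\red}$. If the closure $\mG$ of $G$ is $\bQ$-Cartier, is relatively ample, and contains no lc center, then every component of $\mX_0$ has multiplicity at most $V$.
\item If $(\mX,\mB)$ is $\varepsilon$-lc, then the lc threshold of $\mX_0$ is at least $\varepsilon/V$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), let $E$ be a component of $\mX_0$. It is an lc place. Near $0$, choose a section of a multiple of $\mG$ that does not vanish on $E$, but vanishes on all the other lc centers contained in $\mX_0$. The corresponding $f\in W$ has value $0$ at $E$ and positive value at every other lc place. Now apply Theorem \ref{thm: approx}(3).

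For (2), let $\lambda$ be the threshold and $E$ an lc place with $m(E)\leq V$. Then $\varepsilon\leq A_{\mX,\mB}(E)=\lambda\,m(E)$.
\end{proof}

We finally return to the test configurations of \cite{CZ22}. For a valuation $v$ on a polarized variety $(X,L)$ over $\bC$, put
$$T_L(v):=\sup\{v(B)\mid 0\leq B\sim_\bQ L\}.$$
This is the length of the interval of normalized weights of the associated test configuration.

\begin{corollary}\label{cor: tc}
Let $(X,\Delta)$ be an lc CY pair of dimension $n$ and index $r$ over $\bC$ which is not klt, and let $L,\ell$ be as in Theorem \ref{thm: main}. Then there is a prime divisor $E$ over $X$ with $A_{X,\Delta}(E)=0$ and
$$T_L(\ord_E)\leq3\,c(n,r)\cdot\ell^{n-1}\cdot L^n.$$
\end{corollary}

\begin{proof}
Let $G\in|\ell L|$. Choose a divisor $E_0$ with $A_{X,\Delta}(E_0)=0$, and a rational multiple $v$ of $\ord_{E_0}$ with $1\leq T_G(v)\leq2$. The Gauss extension of $v$ with $v(t)=1$ is an lc place of the trivial family over $\bA^1$. Apply Theorem \ref{thm: approx} to it with $\epsilon=1/(32D)$, and let $v'$ be the restriction of $k\,v_{E'}$ to $\bC(X)$. Then $v'$ takes integer values.

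The number $T_G(v')$ is the difference between the supremum and the infimum of $v'(f)/j$, taken over $j\geq1$ and $0\neq f\in H^0(X,jG)$. Hence
$$0<k-4\epsilon\leq T_G(v')\leq2k+4\epsilon\leq3k.$$
In particular, $v'$ is not trivial. On the product of a log resolution of $(X,\Delta)$ with $\bA^1$, every lc place is monomial along divisors of coefficient one. So $v'$ is a positive integer multiple of $\ord_E$ for some $E$ with $A_{X,\Delta}(E)=0$. The bound follows from $k\leq c(n,r)\cdot G^n$.
\end{proof}

\section{Remark on the role of the polarization}\label{sec: remark}

We close with examples showing how far Theorem \ref{thm: main} could be improved. They all come from one construction.

Let $(Y,B)$ be a klt Calabi-Yau pair over $\bC$, with a faithful action of the cyclic group $\mu_m$ preserving an ample line bundle. As the group is cyclic, the bundle can be linearized. It descends to the generic fiber $(X,\Delta)$ of
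$$\big((Y,B)\times\bA^1_s\big)/\mu_m\to\bA^1_t,\qquad t=s^m.$$
The trivial family has only one lc place, so the same holds for the quotient family. That place has multiplicity $m$, because the quotient map is unramified at the generic point of $Y\times0$. Thus a weakly special model exists after a base change only if the ramification index is divisible by $m$.

\begin{example}
Let $Y\to Y'$ be a cyclic isogeny of degree $m$ onto a principally polarized abelian variety of dimension $n$. Let the kernel act by translations, and pull back the polarization. Then $r=1$ and $L^n=n!\,m$. So linear growth in $L^n$ is optimal in every dimension.
\end{example}

\begin{example}
Let $Y=\bP^1$ and $B=\frac2m\{z^m=1\}$ with $m\geq3$. Here $L$ has degree one and we can take $r=m$. So the constant must depend on the index.
\end{example}

\begin{example}
The smooth Calabi-Yau hypersurface
$$\{z_0^{n+1}z_1+z_1^{n+1}z_2+\dots+z_{n+1}^{n+1}z_0=0\}\subset\bP^{n+1}$$
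has a diagonal automorphism of order $\big((n+1)^{n+2}-(-1)^n\big)/(n+2)$. Here $r=\ell=1$ and $L^n=n+2$. So the logarithm of the best constant for $r=1$ grows at least like $n\log n$, whereas $\log c(n,1)$ grows like $n^2\log n$.
\end{example}

The first example relies on translations. Our method does not distinguish abelian varieties from other Calabi-Yau varieties, and it leaves the following problem open.

\begin{question}\label{question}
Suppose that $X$ is smooth and geometrically simply connected, with $K_X\sim0$. Does the degeneration have an lc place whose multiplicity is bounded in terms of $\dim X$ alone?
\end{question}

\begin{thebibliography}{ABB+23}

\bibitem[ABB+23]{ABB+23} K. Ascher, D. Bejleri, H. Blum, K. DeVleming, G. Inchiostro, Y. Liu and X. Wang, \emph{Moduli of boundary polarized Calabi-Yau pairs}, arXiv:2307.06522.

\bibitem[BC21]{BC21} C. Birkar and Y. Chen, \emph{Singularities on toric fibrations}, Sb. Math. \textbf{212} (2021).

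\bibitem[Bir21]{Bir21} C. Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021).

\bibitem[Bir23]{Bir23} C. Birkar, \emph{Geometry of polarised varieties}, Publ. Math. IH\'ES \textbf{137} (2023).

\bibitem[BL26]{BL26} H. Blum and Y. Liu, \emph{Valuative independence for Calabi-Yau varieties}, arXiv:2604.27890.

\bibitem[CZ22]{CZ22} G. Chen and C. Zhou, \emph{Degeneration of log Calabi-Yau pairs via log canonical places}, arXiv preprint, 2022.

\bibitem[Del71]{Del71} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971).

\bibitem[EKL95]{EKL95} L. Ein, O. K\"uchle and R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995).

\bibitem[EP05]{EP05} A. Engler and A. Prestel, \emph{Valued fields}, Springer, 2005.

\bibitem[Fuj11]{Fuj11} O. Fujino, \emph{Semi-stable minimal model program for varieties with trivial canonical divisor}, Proc. Japan Acad. Ser. A \textbf{87} (2011).

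\bibitem[HX13]{HX13} C. Hacon and C. Xu, \emph{Existence of log canonical closures}, Invent. Math. \textbf{192} (2013).

\bibitem[KK12]{KK12} K. Kaveh and A. Khovanskii, \emph{Newton-Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. \textbf{176} (2012).

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[KS06]{KS06} M. Kontsevich and Y. Soibelman, \emph{Affine structures and non-Archimedean analytic spaces}, in The unity of mathematics, Birkh\"auser, 2006.

\bibitem[Kul77]{Kul77} V. Kulikov, \emph{Degenerations of K3 surfaces and Enriques surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{41} (1977).

\bibitem[KX20]{KX20} J. Koll\'ar and C. Xu, \emph{Moduli of polarized Calabi-Yau pairs}, Acta Math. Sin. (Engl. Ser.) \textbf{36} (2020).

\bibitem[LM09]{LM09} R. Lazarsfeld and M. Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009).

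\bibitem[MN15]{MN15} M. Musta\c{t}\u{a} and J. Nicaise, \emph{Weight functions on non-Archimedean analytic spaces and the Kontsevich-Soibelman skeleton}, Algebr. Geom. \textbf{2} (2015).

\bibitem[NX16]{NX16} J. Nicaise and C. Xu, \emph{The essential skeleton of a degeneration of algebraic varieties}, Amer. J. Math. \textbf{138} (2016).

\bibitem[PP81]{PP81} U. Persson and H. Pinkham, \emph{Degeneration of surfaces with trivial canonical bundle}, Ann. of Math. \textbf{113} (1981).

\bibitem[SU04]{SU04} I. Shestakov and U. Umirbaev, \emph{Poisson brackets and two-generated subalgebras of rings of polynomials}, J. Amer. Math. Soc. \textbf{17} (2004).

\end{thebibliography}
\end{document}
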